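# A short proof of the Kobayashi–Rieck theorem on Heegaard surfaces and knot exteriors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kobayashi and Rieck described how a strongly irreducible Heegaard surface can meet a knot exterior that lies in a ball. We give a short proof of their theorem. The main step concerns a single curve: a curve on a strongly irreducible Heegaard surface either bounds a disk on one side or has irreducible complement.

## 1. Introduction

Throughout, $M=H_1\cup_\Sigma H_2$ is a Heegaard splitting of a compact, connected, orientable 3-manifold into compression bodies. As in [KR], both $M$ and $\Sigma$ may have boundary. A *meridian disk* of $H_i$ is a compressing disk for $\Sigma$ in $H_i$. The splitting is *strongly irreducible* if every meridian disk of $H_1$ meets every meridian disk of $H_2$.

**Theorem** (Kobayashi–Rieck [KR, Theorem 1.1]). *Let $H_1\cup_\Sigma H_2$ be a strongly irreducible Heegaard splitting of $M\neq S^3$. Let $X\subset\operatorname{int}M$ be homeomorphic to the exterior of a non-trivial knot in $S^3$, and suppose that $T=\partial X$ has a compressing disk $D_X$ whose boundary is a meridian of $X$. Suppose that $\Sigma$ meets $T$ transversely in a non-empty collection of curves that are essential in both surfaces. Then:*

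1. *the closure of some component of $\Sigma\setminus T$ is an annulus parallel to an annulus in $T$;*
2. *every component of $\Sigma\cap X$ is a (possibly boundary parallel) annulus with meridional boundary.*

### Previous work

The intersections of $\Sigma$ with balls and solid tori were analyzed by Moriah–Rubinstein [MR] and Scharlemann [S]. The theorem treats the other kind of compressible torus, and is used for that purpose in [MSS]. The only earlier proof I know is the original one.

Most of that proof is spent showing that $\Sigma\cap T$ is meridional. This takes seven claims, which modify $\Sigma$ and $X$, compress the part of $\Sigma$ outside $X$ to a family of annuli in $(D^2\times S^1)\,\#\,M$, and examine how these annuli can be nested. Conclusion 2 is then obtained by induction on $|\Sigma\cap T|$. The proof applies Frohman's lemma [F] four times and Scharlemann's no-nesting lemma [S] three times.

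### What is new

The new contribution is the proof. We replace the seven claims by the following statement, which involves neither $X$ nor $T$.

**Proposition.** *Let $M=H_1\cup_\Sigma H_2$ be strongly irreducible, and let $\gamma\subset\Sigma$ be a simple closed curve that bounds a disk in neither $H_1$ nor $H_2$. Then $M\setminus\gamma$ is irreducible.*

Since $X$ lies in a ball, the Proposition shows at once that every curve of $\Sigma\cap T$ bounds a meridian disk. Both conclusions can then be read off from the given position of $\Sigma$, so the induction also disappears.

We do not use Frohman's lemma, the no-nesting lemma, or any result of [KR], [MR] or [S]. Beyond textbook cut-and-paste facts, the only input is a special case of the Haken–Casson–Gordon lemma, which we reprove in Section 5.

The individual techniques are classical. Compressing a Heegaard surface as far as possible and then applying that lemma goes back to [CG]; see also [JS]. The point here is to compress in the complement of one curve. Related statements about curves in balls are the no-nesting lemma and [JS, Lemma 1.4]. The boundary compression in Step 3 below is the one that [KR, Step 2] applies to a single annulus.

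## 2. Standard facts

A curve in a surface is *essential* if it bounds no disk in that surface. A sphere in a 3-manifold is *essential* if it bounds no ball.

**Fact 1 (innermost disks).** *Let $F$ be a properly embedded two-sided surface in a 3-manifold. Let $S$ be an essential sphere or a disk, transverse to $F$, with $\partial S\cap F=\emptyset$. Then either some curve of $S\cap F$ bounds a compressing disk for $F$, or there is an essential sphere (respectively, a disk with boundary $\partial S$) disjoint from $F$.*

Indeed, if all curves of $S\cap F$ are inessential in $F$, surger $S$ along innermost disks of $F$. Otherwise take a curve that is innermost in $S$ among those essential in $F$, and surger in the same way the subdisk of $S$ that it bounds.

**Fact 2 (compression bodies).** *A compression body $C$ is irreducible, and $\partial_-C$ is incompressible in it. Let $A\subset C$ be a properly embedded incompressible annulus with $\partial A\subset\partial_+C$. Then $A$ is boundary compressible into $\partial_+C$. If $C$ is a product, then $A$ is parallel into $\partial_+C$.*

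The product case is [W, Corollary 3.2]. In general, take a complete system of meridian disks meeting $A$ minimally. Either an outermost arc gives the boundary compression, or $A$ lies in a product.

**Fact 3 (Haken [H], Casson–Gordon [CG]).** *Let $W=C_1\cup C_2$ be a strongly irreducible Heegaard splitting in which $C_1$ has a meridian disk. Then $W$ is irreducible and $\partial_-C_1$ is incompressible in $W$.*

## 3. Proof of the Proposition

We first find a decomposition $M=V\cup_F W$ along a possibly disconnected surface $F\supset\gamma$ such that

$$
V\subset H_1,\quad V\text{ and }W\text{ are irreducible},\quad\text{and every compressing disk for }F\text{ meets }\gamma. \tag{$*$}
$$

If every meridian disk of $H_1$ and of $H_2$ meets $\gamma$, take $V=H_1$, $W=H_2$ and $F=\Sigma$.

Otherwise, relabel so that some meridian disk of $H_1$ misses $\gamma$. Start with $V=H_1$ and $F=\Sigma$. As long as $F$ has a compressing disk in $V$ that misses $\gamma$, cut $V$ along it, thereby compressing $F$. Cutting along disks keeps $V$ irreducible. So any sphere that appears in $F$ bounds a ball component of $V$, and we discard the sphere and the ball. Such a sphere does not contain $\gamma$, because $\gamma$ bounds no disk in $H_1$. The process stops, since a compact surface admits only finitely many successive compressions.

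Put $W=\overline{M\setminus V}$. This is $H_2$ together with some 2-handles, at least one, and the discarded balls. A collar of $\Sigma$ in $H_2$, together with these handles and balls, is a compression body $C_1$ that has a meridian disk and satisfies $\partial_-C_1=F$. The rest of $W$ is a copy $C_2$ of $H_2$. After sliding across the collar, meridian disks of $C_i$ are meridian disks of $H_i$, so the splitting $W=C_1\cup C_2$ is strongly irreducible. By Fact 3, $W$ is irreducible and contains no compressing disk for $F$. This gives $(*)$.

Now $F\setminus\gamma$ is incompressible in $M\setminus\gamma$. For let $D$ be a disk in $M\setminus\gamma$ with $D\cap F=\partial D$. By $(*)$, $\partial D$ bounds a disk in $F$. That disk cannot contain $\gamma$, since $\gamma$ would then bound a disk in $V\subset H_1$.

If $M\setminus\gamma$ contained an essential sphere, Fact 1 would therefore give one disjoint from $F$. But a sphere disjoint from $F$ bounds a ball in the interior of $V$ or of $W$, and this ball misses $\gamma$. Hence $M\setminus\gamma$ is irreducible. ∎

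## 4. Proof of the Theorem

The knot is non-trivial, so $\pi_1T\to\pi_1X$ is injective and every compressing disk for $T$ lies outside $X$. Since $\partial D_X$ is a meridian, a regular neighborhood $B$ of $X\cup D_X$ is a ball. Since $M\ne S^3$,

$$
\partial B\text{ bounds no ball in }M\text{ other than }B. \tag{$\dagger$}
$$

**Step 1. After relabeling, every curve of $\Sigma\cap T$ bounds a meridian disk of $H_1$.**

Let $\gamma$ be such a curve. It lies in $\operatorname{int}B$, so by $(\dagger)$ the sphere $\partial B$ is essential in $M\setminus\gamma$. By the Proposition, $\gamma$ bounds a disk in $H_1$ or $H_2$. This is a meridian disk because $\gamma$ is essential in $\Sigma$. The curves of $\Sigma\cap T$ are disjoint, so by strong irreducibility their disks all lie on the same side, say in $H_1$.

**Step 2. The curves of $\Sigma\cap T$ are meridians of $X$.**

Push one of them, $\gamma$, slightly into $X$ along $\Sigma$. The resulting curve bounds a disk $S$ properly embedded in $H_1$, which we take transverse to $T$. It bounds no disk in $X$, because $\gamma$ is non-trivial in $\pi_1X$.

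By Fact 1, some curve of $S\cap T$ bounds a compressing disk $D$ for $T$. As $S$ misses $\gamma$, the curves $\partial D$ and $\gamma$ are parallel in $T$. Both $D$ and $D_X$ are properly embedded in $\overline{M\setminus X}$, so their boundaries have algebraic intersection number zero in the torus $T$. Thus $\partial D$, and hence $\gamma$, is a meridian.

**Step 3. Every component $A$ of $T\cap H_2$ is parallel in $H_2$ to an annulus in $\Sigma$.**

The curves of $\Sigma\cap T$ are essential in $T$, so $A$ is an annulus. By Step 1 and strong irreducibility, no meridian disk of $H_2$ misses $\partial A$. In particular $A$ is incompressible in $H_2$, since compressing it would give a meridian disk with boundary parallel to a component of $\partial A$.

By Fact 2, $A$ has a boundary compressing disk $\Delta$. Boundary compressing $A$ along $\Delta$ gives a disk $E\subset H_2$, which we push off $A$. Since $E$ misses $\partial A$, its boundary bounds a disk $E'\subset\Sigma$, and $E\cup E'$ bounds a ball in $H_2$. This ball lies on the side of $E$ away from $A$, because $E'$ cannot contain the essential curves $\partial A$.

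Undoing the boundary compression adds to the ball a 1-handle with cocore $\Delta$. So $A$ cuts off from $H_2$ a solid torus $P_A$ whose meridian disk $\Delta$ meets $A$ in one spanning arc. That is, $P_A$ is a product region between $A$ and the annulus $A'=P_A\cap\Sigma$.

**Step 4. Conclusion 1.**

Choose $A$ and its product region $P_A$ so that $P_A$ is minimal under inclusion. No other component of $T\cap H_2$ lies in $P_A$, since by the product case of Fact 2 it would cut off a smaller product region. So the interior of $A'$ misses $T$. Thus $A'$ is the closure of a component of $\Sigma\setminus T$, and it is parallel to $A\subset T$.

**Step 5. Conclusion 2.**

Suppose that a component $Q$ of $\Sigma\cap X$ is not an annulus. The curves of $\Sigma\cap T$ are essential in $\Sigma$, so they cut each annulus $A'$ into annuli. Hence $Q$ lies in no $A'$, and the component $R$ of $H_2\cap X$ containing $Q$ lies in no $P_A$.

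Let $A_1,\dots,A_k$ be the components of $R\cap T$. Each $A_j$ separates $H_2$, with $R$ on one side and $P_{A_j}$ as the other side. So the regions $P_{A_j}$ are pairwise disjoint, and

$$H_2=R\cup P_{A_1}\cup\dots\cup P_{A_k}.$$

Pushing each $A_j'$ across $P_{A_j}$ isotopes all of $\Sigma$ into $R\subset\operatorname{int}B$. After this isotopy, $\partial B$ lies in one of the two compression bodies and bounds a ball there. That ball misses $\Sigma$, so it is not $B$. This contradicts $(\dagger)$.

Hence every component of $\Sigma\cap X$ is an annulus, and its boundary is meridional by Step 2. ∎

## 5. Proof of Fact 3

Fact 3 is a well-known consequence of [CG, Lemma 1.1]. For completeness we give the standard sweep-out proof, in the style of [RS].

Let $\Sigma$ now denote the Heegaard surface of $W$. Each $C_i$ is a regular neighborhood of a spine $\partial_-C_i\cup\Gamma_i$, where $\Gamma_i$ is a graph. We may assume that some edge $e$ of $\Gamma_1$ is dual to a meridian disk. The complement of the two spines is $\Sigma\times(0,1)$, with the spine of $C_1$ at the end $0$. We identify each level $\Sigma_t$ with $\Sigma$, and its two sides with $C_1$ and $C_2$.

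Suppose that $S$ is an essential sphere in $W$ or a compressing disk for $\partial_-C_1$. Make $S$ transverse to the graphs, and arrange that the height $t$ has finitely many critical points on $S$, all non-degenerate and at distinct levels. Choose regular values $t_0<\dots<t_n$, with $t_0$ close to $0$, with $t_n$ close to $1$, and with at most one critical value between consecutive ones.

By Fact 2, neither side of $\Sigma_{t_k}$ contains an essential sphere or a compressing disk for $\partial_-C_1$. So by Fact 1, some curve $c_k$ of $S\cap\Sigma_{t_k}$ bounds a meridian disk of $C_1$ or $C_2$.

The curves $c_k$ and $c_{k+1}$ can be made disjoint in $\Sigma$. Indeed, passing a critical point either creates or deletes a trivial circle, or changes the intersection curves by a band move. Both ends of the band are attached on the same side of the two-sided surface $S$, so the new curves can be pushed off the old ones to that side.

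Since $t_0$ is close to $0$, a small meridian disk of $C_1$ centered at a point of $e\setminus S$ misses $c_0$. Strong irreducibility now shows, successively, that each of $c_0,c_1,\dots,c_n$ bounds a disk in $C_1$ and not in $C_2$. But $t_n$ is close to $1$, so every curve of $S\cap\Sigma_{t_n}$ bounds a small disk of $S$ around a point of $S\cap\Gamma_2$, and this disk lies in $C_2$. This is a contradiction. ∎
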